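\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\EQ}{\mathbf E_{\mathbf Q}}
\newcommand{\cT}{\mathcal T}
\newcommand{\vD}{\varDelta}
\newcommand{\one}{\mathbf 1}
\newcommand{\Op}{O_{\rm p}}
\newcommand{\op}{o_{\rm p}}

\begin{document}

\title{\bf A Direct Proof of the Local Limit Theorems for\\ Heavy-Tailed L\'evy Processes with Negative Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu and Xu recently found the uniform local asymptotics of the first-passage time below zero, and of the maximum before that time, for a L\'evy process with negative mean and locally regularly varying jumps. Their proof goes through local limit theorems for excursion measures. We give a short proof that needs no excursion theory and no local large-deviation theorem. The path is cut at its first big jump. Once the rest of the path is fixed, the jump sizes that produce either local event form an interval, and the asymptotics follow by computing the mean length of that interval. The same formula yields the four other theorems of Wu and Xu, which describe the conditioned process. Their regularity assumption at the origin is not needed.

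\medskip
\noindent{\it MSC 2020 subject classifications:} Primary 60G51, 60F10; secondary 60F17.

\smallskip
\noindent{\it Keywords and phrases:} L\'evy process, first passage, local asymptotics, regular variation, single big jump.
\end{abstract}

\section{Introduction and main results}

A L\'evy process with negative mean and a heavy right tail survives above zero for a long time by making one large jump near the start. This picture readily predicts the tail of the first-passage time. The probability that the passage falls in a window $(t,t+\delta]$ is smaller than the tail by a factor of order $t$, so it cannot be recovered from the tail asymptotics by subtraction. It was determined by Wu and Xu~\cite{WX}, together with the analogous probability for the stopped maximum.

The aim of this paper is to show that the big-jump picture gives these local results directly. The six theorems below are those of \cite{WX}, with the same numbers and with one hypothesis removed. Our contribution is the proof.

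\subsection{Background and related results}

Tail asymptotics for the passage time go back to Doney~\cite{Doney} for random walks; see also Zwart~\cite{Zwart} for busy periods and Denisov and Shneer~\cite{DS13} for L\'evy processes. The tail of the stopped maximum was studied by Asmussen~\cite{Asmussen} and by Foss and Zachary~\cite{FZ}. Durrett~\cite{Durrett} and Xu~\cite{Xu} described the path conditioned on long survival. For random walks, local estimates are due to Denisov and Shneer~\cite{DS07} for the maximum and to Denisov, Vatutin and Wachtel~\cite{DVW} for the passage time.

The proof in \cite{WX} for L\'evy processes is the last step in a series of papers. It combines It\^o's excursion theory and a formula of Chaumont~\cite{Chaumont} with local theorems for the lifetime and height of an excursion \cite{WXexc} and for entrance laws \cite{CWX}. These rely in turn on the local large-deviation theorem of \cite{WXld}. None of these results is used here.

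Several of our tools come from earlier work. The compensation formula at the first big jump appears in Sections~6 and~7 of \cite{WX}, where it is applied to the conditioned path after the local asymptotics have been proved. The same sections express the integral over the jump size as the $\nu$-mass of an interval between two running infima. They also quote from \cite{WXexc} the limits of such integrals and versions of the upper bounds in our Lemmas~\ref{L.nu} and~\ref{L.inf}. We take this computation as the starting point. It can be carried out for all jump times at once by dominated convergence, and one maximal inequality removes the remaining paths. That inequality is a truncation estimate in the manner of Fuk and Nagaev~\cite{FN}. The idea of integrating out the big jump with everything else held fixed is familiar from conditional Monte Carlo \cite{AK}, and the passage to wide windows by partition is as in \cite{WXld,WX}.

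\subsection{Main results}

Let $X$ be a real L\'evy process with Gaussian coefficient $\sigma\ge0$, L\'evy measure $\nu$ satisfying $\int(|y|\wedge y^2)\,\nu(dy)<\infty$, and mean $-\beta<0$ per unit time. Its law when $X_0=x$ is $\bP_x$, and $\bP=\bP_0$. We fix $x>0$ and abbreviate
\[
\tau:=\tau_0^-=\inf\{s\ge0:X_s<0\},\qquad M:=\overline X_{\tau}=\sup_{s\le\tau}X_s .
\]
For $\delta\in(0,\infty]$, put $t+\vD_\delta=(t,t+\delta]$, read as $(t,\infty)$ if $\delta=\infty$. The only further assumption is the following. In particular, unlike \cite{WX}, we do not require $0$ to be regular for $(0,\infty)$.

\begin{condition}\label{Cond}
There is $\alpha>1$ such that, for each $\delta\in(0,\infty)$, the function $h\mapsto\nu(h+\vD_\delta)$ is regularly varying at infinity with index $-\alpha-1$.
\end{condition}

The two principal results are the local asymptotics of $\tau$ and $M$.

\begin{theorem}\label{T1}
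Let $\delta_0>0$. As $t\to\infty$, uniformly in $\delta\in[\delta_0,\infty]$,
\[
\bP_x(\tau\in t+\vD_\delta)\sim\bE_x[\tau]\cdot\nu\big(\beta(t+\vD_\delta)\big).
\]
\end{theorem}

\begin{theorem}\label{T2}
Let $\delta_0>0$. As $h\to\infty$, uniformly in $\delta\in[\delta_0,\infty]$,
\[
\bP_x(M\in h+\vD_\delta)\sim\bE_x[\tau]\cdot\nu(h+\vD_\delta).
\]
\end{theorem}

The next two theorems say that $M$ and $\beta\tau$ do not agree to within a constant, but do agree on any scale larger than the fluctuations of $X$.

\begin{theorem}\label{T3}
Let $\delta_1,\delta_2\in(0,\infty)$. As $t\to\infty$,
\[
\bP_x\big(M\in\beta(t+\vD_{\delta_1})\,\big|\,\tau\in t+\vD_{\delta_2}\big)
\sim\frac{\delta_1}{\delta_2}\,\bP_x\big(\tau\in t+\vD_{\delta_2}\,\big|\,M\in\beta(t+\vD_{\delta_1})\big)\to0 .
\]
\end{theorem}

\begin{theorem}\label{T4}
Let $\delta\in(0,\infty)$, and let $\theta$ be a positive function such that $(X_t+\beta t)/\theta_t\to0$ in probability. As $t\to\infty$,
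\[
\bP_x\big(|M-\beta t|\le\theta_t\,\big|\,\tau\in t+\vD_\delta\big)\to1
\quad\text{and}\quad
\bP_x\big(|\tau-t|\le\theta_t\,\big|\,M\in\beta(t+\vD_\delta)\big)\to1 .
\]
\end{theorem}

For the path limits, let $\cT_x$ have density $\bP_x(\tau>s)/\bE_x[\tau]$ on $(0,\infty)$. Path spaces carry the $J_1$ topology.

\begin{theorem}\label{T5}
Let $\theta:\mathbb R_+\to(0,\infty)$ be nondecreasing with $\theta_t=o(t)$. Condition $\bP_x$ either on $\{\tau\in t+\vD_\delta\}$ or on $\{M\in\beta(t+\vD_\delta)\}$. As $t\to\infty$, uniformly in $\delta\in[\theta_0,\theta_t]$:
\begin{enumerate}
\item[\rm(1)] $\{X_s/t:s\ge0\}$ converges in law to $\{\beta\one_{\{s\ge\cT_x\}}:s\ge0\}$ in $D([0,\infty);\mathbb R)$;
\item[\rm(2)] $\{X_{ts}/t:s>0\}$ converges in law to $\{\beta(1-s):s>0\}$ in $D((0,\infty);\mathbb R)$.
\end{enumerate}
\end{theorem}

The last theorem concerns the way in which zero is crossed. For bounded measurable $f$ on $\mathbb R_+^2$, set
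\[
\Lambda(f):=\frac1\beta\int_0^\infty da\;\bP\Big(\sup_{s\ge0}X_s\le a\Big)\int_{(-\infty,-a)}f(a,-z-a)\,\nu(dz).
\]

\begin{theorem}\label{T6}
We have $\Lambda(1)\le1$. Let $\delta_0>0$ and let $f$ be bounded and continuous on $\mathbb R_+^2$. As $t\to\infty$, uniformly in $\delta\in[\delta_0,\infty]$,
\begin{equation}\label{e.T6}
\bE_x\big[f(X_{\tau-},-X_\tau)\,\big|\,\tau\in t+\vD_\delta\big]\to\big(1-\Lambda(1)\big)f(0,0)+\Lambda(f).
\end{equation}
\end{theorem}

In \cite{WX} this limit is written in terms of ladder processes. We check at the end of Section~\ref{S6} that the two expressions agree.

\smallskip
\noindent\textbf{\textit{Organization of this paper.}}
Section~\ref{S2} contains four elementary lemmas. Section~\ref{S3} proves Theorems~\ref{T1} and~\ref{T2} together, and a reader interested only in these may stop there. Sections~\ref{S4}--\ref{S6} derive the other theorems from the formula obtained in Section~\ref{S3}.

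\smallskip
\noindent\textbf{\textit{Notation.}}
Limits are taken as $t\to\infty$ unless stated otherwise. The length of an interval $B$ is $|B|$, and points count as intervals. Constants $C$ do not depend on $t$. We write $\op(1)$ for a term that tends to $0$ in probability, and $\Op(1)$ for one that is asymptotically tight. The basic scale is
\[
m(t):=\nu(\beta t+\vD_1),
\]
which is regularly varying with index $-\alpha-1$.

\section{Preliminaries}\label{S2}

Let $Y$ be a copy of $X$ started from $0$, and put
\[
I_u:=-\inf_{r\le u}Y_r,\qquad \overline Y_u:=\sup_{r\le u}Y_r,\qquad S:=\sup_{r\ge0}Y_r,\qquad \eta_y:=\inf\{r\ge0:Y_r<-y\}.
\]
By right-continuity, for $0\le u<v$ and $y\ge0$,
\begin{equation}\label{e.inv}
I_u<y<I_v\quad\Longrightarrow\quad u<\eta_y\le v\quad\Longrightarrow\quad I_u\le y\le I_v .
\end{equation}
We use the following textbook facts; see \cite{Bertoin,Sato}.
\begin{itemize}
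\item The strong law $Y_u/u\to-\beta$. It implies that almost surely $I_u/u\to\beta$, and $\overline Y_u=S<\infty$ for all large $u$.
\item The integrability of $I_u$ for each $u$.
\item Duality: for fixed $u$, the variables $Y_u+I_u$ and $\overline Y_u$ have the same law.
\item The compensation formula: for nonnegative predictable $F$, the sum of $F_s(\Delta X_s)$ over the jump times $s$ has the same mean as $\int_0^\infty ds\int F_s(w)\,\nu(dw)$.
\end{itemize}
Also $\bE_x[\tau]<\infty$. Indeed, replace every jump below $-K$ by $-K$. For large $K$ this gives a larger process with mean $-\beta'<0$, and optional stopping yields $\bE_x[\tau]\le(x+K)/\beta'$.

\subsection{Paths without a big jump}

\begin{lemma}\label{L.trunc}
There is $\varepsilon\in(0,\beta)$ such that, with
\[
J:=\inf\{s>0:\Delta X_s>\varepsilon t\}\quad\text{and}\quad G_t:=\{X_s+\beta s/2<\beta t/2\text{ for all }s<J\},
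\]
we have $\bP_x(G_t^c)=o(m(t))$.
\end{lemma}

\begin{proof}
Choose $1<p<\alpha\wedge2$ and $0<\gamma<p-1$. Condition~\ref{Cond} gives $\int_1^\infty y^p\,\nu(dy)<\infty$. Put
\[
\varepsilon:=\frac{\beta\gamma}{2(\alpha+2)},\qquad h:=\varepsilon t,\qquad q:=\frac{\gamma\log h}{h}.
\]
Let $X^\circ$ be $X$ with its jumps larger than $h$ deleted. Its mean is at most $-\beta$, so
\[
\log\bE\big[e^{qX^\circ_1}\big]\le-\beta q+\frac{\sigma^2q^2}2+\int_{(-\infty,h]}(e^{qy}-1-qy)\,\nu(dy).
\]
The integral over $(-\infty,1]$ is $o(q)$ by dominated convergence. Since $e^v-1-v\le v^pe^v$ for $v\ge0$, the integral over $(1,h]$ is at most $Cq^ph^\gamma$, which is also $o(q)$. Hence $\exp\{q(X^\circ_s+\beta s/2)\}$ is a supermartingale when $t$ is large. As $X=X^\circ$ before $J$, the maximal inequality gives
\[
\bP_x(G_t^c)\le e^{qx-q\beta t/2}=e^{qx}h^{-\alpha-2}=o(m(t)).\qedhere
\]
\end{proof}

This value of $\varepsilon$ is fixed from now on.

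\subsection{The L\'evy measure far from the origin}

Define the measure $\nu_t(B):=\nu\big(B\cap(\varepsilon t,\infty)\big)/m(t)$. It is bounded on unit intervals, and near $\beta t$ it is close to Lebesgue measure.

\begin{lemma}\label{L.nu}
\begin{enumerate}
\item[\rm(1)] For all large $t$ and all intervals $B$, we have $\nu_t(B)\le C(1+|B|)$.
\item[\rm(2)] If $c_t/t\to\beta$ and $K<\infty$, then $\nu_t(c_t+B)-|B|\to0$ uniformly over intervals $B\subset[0,K]$.
\end{enumerate}
In particular, $\nu(\beta(t+\vD_\delta))\sim\beta\delta\,m(t)$ for each $\delta\in(0,\infty)$.
\end{lemma}

\begin{proof}
Let $g_\delta(h):=\nu(h+\vD_\delta)$. By the uniform convergence theorem \cite[Theorem~1.5.2]{BGT}, as $h\to\infty$, $g_\delta(\lambda h)/g_\delta(h)\to\lambda^{-\alpha-1}$ uniformly in $\lambda\ge\lambda_0$, for any $\lambda_0>0$. Thus $g_1(h)\le Cm(t)$ for $h\ge\varepsilon t$, and (1) follows on covering $B\cap(\varepsilon t,\infty)$ by unit intervals.

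The theorem also shows that $g_\delta(h')\sim g_\delta(h)$ whenever $h'\sim h$. Cutting $(h,h+1]$ into $n$ equal parts, we get $g_{1/n}\sim g_1/n$. Therefore $\nu_t(c_t+k/n+\vD_{1/n})\to1/n$ for each integer $k$. Approximating $B$ from inside and outside by unions of the intervals $k/n+\vD_{1/n}$, and then letting $n\to\infty$, gives (2).
\end{proof}

The next lemma reduces every uniformity statement to the case of a fixed window.

\begin{lemma}\label{L.unif}
Let $\mu$ be a finite measure on $\mathbb R_+$ such that $\mu(t+\vD_\delta)/m(t)\to c\beta\delta$ for each $\delta\in(0,\infty)$, where $c\ge0$. Then, for any $\delta_0>0$, $\mu(t+\vD_\delta)/\nu(\beta(t+\vD_\delta))\to c$ uniformly in $\delta\in[\delta_0,\infty]$.
\end{lemma}

\begin{proof}
The functions $\mu(t+\vD_\delta)/m(t)$ and $\nu(\beta(t+\vD_\delta))/m(t)$ are monotone in $\delta$ and have continuous limits. They therefore converge uniformly on $[\delta_0,2\delta_0]$. So, given $\varepsilon'>0$, we have $|\mu(B)-c\,\nu(\beta B)|\le\varepsilon'\nu(\beta B)$ for all $B=s+\vD_\delta$ with $s$ large and $\delta\in[\delta_0,2\delta_0]$. Every interval $t+\vD_\delta$ with $\delta\in[\delta_0,\infty]$ and $t$ large is a countable disjoint union of such $B$. Now sum the inequalities.
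\end{proof}

\subsection{Increments of the infimum}

\begin{lemma}\label{L.inf}
Fix $\delta\in(0,\infty)$ and let $D_u:=I_{u+\delta}-I_u$. Each $D_u$ is stochastically dominated by the integrable variable $I_\delta$, and $\bE[D_u]\to\beta\delta$ as $u\to\infty$.
\end{lemma}

\begin{proof}
The variable $I'_\delta:=-\inf_{r\le\delta}(Y_{u+r}-Y_u)$ has the law of $I_\delta$ and is independent of $Y_u+I_u$. Moreover,
\[
D_u=\big(I'_\delta-(Y_u+I_u)\big)^+\le I'_\delta .
\]
By duality, $Y_u+I_u$ increases stochastically with $u$. Hence $\bE[D_u]$ decreases to a limit. The averages $n^{-1}\sum_{k=0}^{n-1}D_{k\delta}=I_{n\delta}/n$ are uniformly integrable and tend to $\beta\delta$ almost surely, so this limit is $\beta\delta$.
\end{proof}

\section{Proofs of Theorems~\ref{T1} and~\ref{T2}}\label{S3}

Let $R$ stand for either $\tau$ or $M/\beta$. Fix $\delta\in(0,\infty)$ and put $A_t:=\{R\in t+\vD_\delta\}$. On $G_t$, before time $J$, the path stays below $\beta t/2$ and is negative from time $t$ on. Also $J\ne\tau$, since the jump at $J$ is upwards. Thus, for both choices of $R$,
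\begin{equation}\label{e.incl}
A_t\cap G_t\subset\{J<\tau\}.
\end{equation}

We now cut the path at $J$. On an auxiliary space with probability $\bQ$, let the pair $(\cT,X)$ have law
\[
\one_{\{0<s<\tau(\omega)\}}\,ds\;\bP_x(d\omega)\big/\bE_x[\tau],
\]
and let $Y$ be independent of it. Then $\cT$ is distributed as $\cT_x$. Put $Z:=X_{\cT-}\ge0$. For $y>0$, let $X^y$ be the path that follows $X$ until time $\cT$, jumps to the level $y$, and continues with the increments of $Y$:
\[
X^y_r:=X_r\quad(r<\cT),\qquad X^y_r:=y+Y_{r-\cT}\quad(r\ge\cT).
\]
Define
\[
H_t:=\{\Delta X_r\le\varepsilon t\text{ and }X_r+\beta r/2<\beta t/2\text{ for all }r<\cT\}.
\]
Almost surely, $H_t$ occurs for all large $t$. On $H_t$ we have $\cT\le t$ and $\sup_{r<\cT}X_r\le\beta t/2$. The path $X^y$ has passage time $\cT+\eta_y$, and its maximum between $\cT$ and that time is $y+\overline Y_{\eta_y}$. So, on $H_t$, it belongs to $A_t$ exactly when $y$ lies in
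\[
W_t:=\begin{cases}
\{y>0:\ \eta_y\in t-\cT+\vD_\delta\},&\text{if }R=\tau,\\[1mm]
\{y>0:\ y+\overline Y_{\eta_y}\in\beta(t+\vD_\delta)\},&\text{if }R=M/\beta .
\end{cases}
\]

The event $G_t\cap\{J=s<\tau\}$ occurs exactly when $\Delta X_s>\varepsilon t$, $s\le\tau$, and the two inequalities defining $H_t$ hold for all $r<s$. Apart from the size of the jump, these requirements are predictable. Use \eqref{e.incl}, the strong Markov property at $J$, and then the compensation formula. For every measurable $F\ge0$ we obtain the exact identity
\begin{equation}\label{e.main}
\bE_x\big[F(J,X);\,A_t\cap G_t\big]
=\bE_x[\tau]\,m(t)\;\EQ\Big[\one_{H_t}\int_{W_t}F(\cT,X^y)\,\nu_t(dy-Z)\Big].
\end{equation}
Here $\nu_t(dy-Z)$ is the measure $B\mapsto\nu_t(B-Z)$. It remains to estimate the weight
\[
\rho_t:=\one_{H_t}\,\nu_t(W_t-Z).
\]

\begin{proposition}\label{P.key}
For both choices of $R$, the variables $\rho_t$ with $t$ large are uniformly integrable, and $\EQ[\rho_t\,|\,\cT,X]\to\beta\delta$ boundedly and almost surely.
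\end{proposition}

\begin{proof}
We condition on $(\cT,X)$, so that only $Y$ is random.

\smallskip
\textbf{Case $R=\tau$.} Put $u:=t-\cT$. By \eqref{e.inv}, $W_t$ is an interval with endpoints $I_u$ and $I_{u+\delta}$, so its length is $D_u$. Lemma~\ref{L.nu}(1) gives $\rho_t\le C(1+D_u)$ on $H_t$. By Lemma~\ref{L.inf}, $\rho_t$ is stochastically dominated by $C(1+I_\delta)$, whatever the value of $(\cT,X)$. This proves the uniform integrability and the boundedness.

Almost surely $(I_u-Z)/t\to\beta$. Lemma~\ref{L.nu}(2) then shows that $(\rho_t-D_u)\one_{\{D_u\le K\}}\to0$ almost surely for each $K$. By uniform integrability, $\rho_t-D_u\to0$ in mean. Finally, $\bE[D_u]\to\beta\delta$ by Lemma~\ref{L.inf}.

\smallskip
\textbf{Case $R=M/\beta$.} The function $y\mapsto\overline Y_{\eta_y}$ is nondecreasing. Hence $W_t$ is an interval of length at most $\beta\delta$, and $\rho_t\le C$ by Lemma~\ref{L.nu}(1). Almost surely this function equals $S$ for all large $y$, so $W_t=\beta(t+\vD_\delta)-S$ for all large $t$. Lemma~\ref{L.nu}(2) gives $\rho_t\to\beta\delta$ almost surely, and bounded convergence applies.
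\end{proof}

\begin{proof}[\textbf{Proof of Theorems~\ref{T1} and~\ref{T2}}]
Take $F=1$ in \eqref{e.main}. By Lemma~\ref{L.trunc} and Proposition~\ref{P.key},
\begin{equation}\label{e.fixed}
\frac{\bP_x(R\in t+\vD_\delta)}{m(t)}=\bE_x[\tau]\,\EQ[\rho_t]+o(1)\to\bE_x[\tau]\,\beta\delta .
\end{equation}
Apply Lemma~\ref{L.unif} to the law of $R$. The choice $R=\tau$ gives Theorem~\ref{T1}. The choice $R=M/\beta$, with $h=\beta t$, gives Theorem~\ref{T2}.
\end{proof}

\section{Proofs of Theorems~\ref{T3} and~\ref{T4}}\label{S4}

Adjoin the landing level $y$ to the auxiliary space as a random variable, and define the probability measure
\[
\bQ_t(d\omega,dy):=\bQ(d\omega)\,\one_{H_t}\one_{W_t}(y)\,\nu_t(dy-Z)\big/\EQ[\rho_t].
\]
By \eqref{e.main}, $(\cT,X^y)$ under $\bQ_t$ has the law of $(J,X)$ under $\bP_x(\,\cdot\,|\,A_t\cap G_t)$. By Lemma~\ref{L.trunc} and \eqref{e.fixed}, $\bP_x(G_t\,|\,A_t)\to1$. We may therefore study $X^y$ under $\bQ_t$ in place of the conditioned process, and we write $\tau$ and $M$ for its passage time and stopped maximum.

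The marginal of $\bQ_t$ on $(\cT,X,Y)$ has density $\rho_t/\EQ[\rho_t]$ with respect to $\bQ$. Proposition~\ref{P.key} thus has two consequences.
\begin{itemize}
\item[(Q1)] Events in $(\cT,X,Y)$ of small $\bQ$-probability have small $\bQ_t$-probability, uniformly in large $t$. In particular, $\op$ and $\Op$ estimates for functions of $(\cT,X,Y)$ pass from $\bQ$ to $\bQ_t$.
\item[(Q2)] The law of $\cT$ under $\bQ_t$ tends to that of $\cT_x$ in total variation.
\end{itemize}

Let $v=v_t\to\infty$ be deterministic. Given $\cT\le v$, the variable $I_{v-\cT}+Y_{v-\cT}$ is stochastically dominated by $S$, by duality, and $Y_v-Y_{v-\cT}$ is distributed as $Y_\cT$. Hence, under $\bQ$ and so under $\bQ_t$,
\begin{equation}\label{e.IY}
I_{v-\cT}=-Y_v+\Op(1).
\end{equation}
Put $\xi_t:=Y_t+\beta t$. We have $0\le M-y\le S+\sup_{r<\cT}X_r$, so $M=y+\Op(1)$. If $R=\tau$, then $I_{t-\cT}\le y\le I_{t+\delta-\cT}$ by \eqref{e.inv}, and \eqref{e.IY} applies to both bounds. If $R=M/\beta$, then $|M-\beta t|\le\beta\delta$. Thus, under $\bQ_t$,
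\begin{equation}\label{e.y}
M=y+\Op(1)\quad\text{and}\quad
y=\begin{cases}\beta t-\xi_t+\Op(1),&\text{if }R=\tau,\\ \beta t+\Op(1),&\text{if }R=M/\beta.\end{cases}
\end{equation}

Finally, $|\xi_t|\to\infty$ in probability under $\bQ$, and so under $\bQ_t$. Indeed, Esseen's concentration inequality \cite[Chapter~1]{Petrov} gives
\[
\bQ(|\xi_t|\le K)\le C_K\int_{-1}^1\big|\bE[e^{iqX_1}]\big|^t\,dq .
\]
The right-hand side tends to $0$, because $X_1$ is nondegenerate and so $|\bE[e^{iqX_1}]|<1$ for almost every $q$.

\begin{proof}[\textbf{Proof of Theorem~\ref{T3}}]
Take $R=\tau$ and $\delta=\delta_2$. By \eqref{e.y}, $|M-\beta t|\to\infty$ in $\bQ_t$-probability. So the first conditional probability tends to $0$. It equals the second one multiplied by $\bP_x(M\in\beta(t+\vD_{\delta_1}))/\bP_x(\tau\in t+\vD_{\delta_2})$, and this factor tends to $\delta_1/\delta_2$ by \eqref{e.fixed}.
\end{proof}

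\begin{proof}[\textbf{Proof of Theorem~\ref{T4}}]
Since $|\xi_t|\to\infty$ in probability and $\xi_t=\op(\theta_t)$, we have $\theta_t\to\infty$. For $R=\tau$, \eqref{e.y} gives $M-\beta t=\op(\theta_t)$, which proves the first limit.

Now let $R=M/\beta$. By the law of large numbers we may replace $\theta_t$ by $\theta_t\wedge(t/2)$. By stationarity of increments and the same law, $Y_{t\pm\theta_t}-Y_t=\mp\beta\theta_t+\op(\theta_t)$. Then \eqref{e.IY} and \eqref{e.y} yield
\[
I_{t\pm\theta_t-\cT}=\beta t\pm\beta\theta_t+\op(\theta_t),\qquad y=\beta t+\op(\theta_t).
\]
With $\bQ_t$-probability tending to one, therefore, $I_{t-\theta_t-\cT}<y<I_{t+\theta_t-\cT}$. On this event \eqref{e.inv} shows that $\tau=\cT+\eta_y$ lies in $(t-\theta_t,t+\theta_t]$.
\end{proof}

\section{Proof of Theorem~\ref{T5}}\label{S5}

\textbf{Step 1: fixed $\delta$.} For both choices of $R$, \eqref{e.y} gives $y/t\to\beta$ in $\bQ_t$-probability. For $K<\infty$,
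\[
\sup_{s\le K}\Big|\frac{X^y_s}t-\beta\one_{\{s\ge\cT\}}\Big|\le\Big|\frac yt-\beta\Big|+\frac1t\sup_{r<\cT}|X_r|+\frac1t\sup_{r\le K}|Y_r| .
\]
For $0<a<K$, on the event $\{\cT\le at\}$,
\[
\sup_{a\le s\le K}\Big|\frac{X^y_{ts}}t-\beta(1-s)\Big|\le\Big|\frac yt-\beta\Big|+\frac{\beta\cT}t+\frac1t\sup_{r\le Kt}|Y_r+\beta r| .
\]
Both right-hand sides are $\op(1)$ under $\bQ_t$, by the strong law and (Q1). Together with (Q2), this proves (1) and (2) for fixed $\delta$.

\smallskip
\textbf{Step 2: uniformity.} The maps $(c,\omega)\mapsto c\,\omega(\cdot)$ and $(c,\omega)\mapsto c\,\omega(\cdot/c)$, with $c>0$, are continuous for the $J_1$ topology. So, whenever $R/t\to1$, each of (1) and (2) is equivalent to the same statement with $t$ replaced by $R$ in the scaling. In particular, for fixed $\delta$, the paths $X_\cdot/R$ and $X_{R\,\cdot}/R$ have the stated limits given $A_t$.

These two paths do not involve $t$. Let $\Phi$ be a bounded, nonnegative, continuous functional of either one, and apply Lemma~\ref{L.unif} to $\mu(B):=\bE_x[\Phi;R\in B]$. With Theorems~\ref{T1} and~\ref{T2}, it shows that $\bE_x[\Phi\,|\,R\in t+\vD_\delta]$ converges to its limit uniformly in $\delta\in[\theta_0,\infty]$. For any choice of $\delta=\delta_t\in[\theta_0,\theta_t]$, we have $1<R/t\le1+\theta_t/t\to1$ on the conditioning event. We may therefore change the scaling back from $R$ to $t$. \qed

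\section{Proof of Theorem~\ref{T6}}\label{S6}

Take $R=\tau$ and fix $\delta\in(0,\infty)$. Suppose first that $0\le f\le1$ and $f(0,0)=0$. With the convention $Y_{0-}=0$, define
\[
\varphi_Y(y):=f\big(y+Y_{\eta_y-},\,-y-Y_{\eta_y}\big),\qquad y\ge0 .
\]
This function has one-sided limits everywhere, because $\eta$ is monotone and $Y$ is c\`adl\`ag. Hence it is a uniform limit of step functions on each compact interval. By \eqref{e.main} and Lemma~\ref{L.trunc},
\begin{equation}\label{e.f}
\frac{\bE_x[f(X_{\tau-},-X_\tau);A_t]}{\bE_x[\tau]\,m(t)}=\EQ\Big[\one_{H_t}\int_{W_t}\varphi_Y(y)\,\nu_t(dy-Z)\Big]+o(1).
\end{equation}
As before, we condition on $(\cT,X)$ and put $u:=t-\cT$.

\smallskip
\textbf{Step 1: replacing $\nu_t$ by Lebesgue measure.} Let $Y':=Y_{u+\cdot}-Y_u$, and let $I'$ be defined from $Y'$ as $I$ is from $Y$. For $y\in W_t$, the level $a:=y+Y_u$ lies in $[0,I'_\delta]$, and $\varphi_Y(y)=\varphi_{Y'}(a)$. With $c_t:=-Y_u-Z$, it follows that
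\[
\Big|\int_{W_t}\varphi_Y(y)\,\nu_t(dy-Z)-\int_{I_u}^{I_{u+\delta}}\varphi_Y(y)\,dy\Big|
\le\sup_{B}\Big|\int_B\varphi_{Y'}(a)\,\nu_t(c_t+da)-\int_B\varphi_{Y'}(a)\,da\Big|,
\]
where $B$ runs over the subintervals of $[0,I'_\delta]$. Since $Y'$ is independent of $c_t$, the mean of the right-hand side is unchanged if $Y'$ is replaced by an independent copy of $Y$ that does not depend on $t$. After this replacement the supremum tends to $0$ almost surely, by Lemma~\ref{L.nu}(2) and approximation by step functions. It is at most $C(1+I'_\delta)$ by Lemma~\ref{L.nu}(1), so its mean tends to $0$.

\smallskip
\textbf{Step 2: the Lebesgue integral.} If $Y$ is continuous at $\eta_y$, then $\varphi_Y(y)=f(0,0)=0$. Apart from two endpoints, the levels $y$ crossed by a jump at time $r$ are those with $I_{r-}<y<-Y_r$. Substituting $a=y+Y_{r-}$, we find
\[
\int_{I_u}^{I_{u+\delta}}\varphi_Y(y)\,dy=\sum_{u<r\le u+\delta}\int_0^\infty\one_{\{Y_{r-}+I_{r-}\le a<-\Delta Y_r\}}\,f(a,-\Delta Y_r-a)\,da .
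\]
By the compensation formula and duality, the mean of this sum is
\[
\int_0^\delta dr\int_0^\infty da\;\bQ\big(\overline Y_{u+r}\le a\big)\int_{(-\infty,-a)}f(a,-z-a)\,\nu(dz).
\]
At $u=0$ this is at most $\bE[I_\delta]<\infty$. As $u\to\infty$, the probability in the integrand decreases to $\bQ(S\le a)$. So the mean tends to $\beta\delta\,\Lambda(f)$.

\smallskip
\textbf{Step 3: conclusion.} The conditional means are bounded, by Proposition~\ref{P.key}. Steps 1 and 2 therefore show that \eqref{e.f} tends to $\beta\delta\,\Lambda(f)$. Apply Lemma~\ref{L.unif} to $\mu(B):=\bE_x[f(X_{\tau-},-X_\tau);\tau\in B]$ and divide by the estimate of Theorem~\ref{T1}. This gives \eqref{e.T6}, uniformly in $\delta\in[\delta_0,\infty]$, for the functions $f$ considered so far. In particular $\Lambda(f)\le1$, and letting $f$ increase to $1$ off the origin gives $\Lambda(1)\le1$. The general case follows by linearity, on splitting $f-f(0,0)$ into its positive and negative parts. \qed

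\medskip
To compare with \cite{WX}, assume as there that $0$ is regular for $(0,\infty)$. Let $V$ be the renewal function of the ascending ladder height process and $k>0$ its killing rate. Let $\widehat H$ be the descending ladder height process and $\mathtt d$ its drift. Normalize the local times so that the product of the Laplace exponents of the two ladder time processes is the identity. Then three classical identities hold:
\[
\bP\Big(\sup_{s\ge0}X_s\le a\Big)=kV(a),\qquad
\bE[\widehat H_1]=\frac\beta k,\qquad
\bE[\widehat H_1]=\mathtt d+\int_0^\infty V(a)\,\nu\big((-\infty,-a)\big)\,da .
\]
The first is the Pollaczek--Khinchine formula, the second is the derivative at zero of the Wiener--Hopf factorization, and the third is the integrated form of Vigon's identity; see \cite[Chapters~6 and~7, in particular Theorem~7.8]{Kyprianou}. They turn the limit in \eqref{e.T6} into
\[
\frac1{\bE[\widehat H_1]}\Big(\mathtt d\,f(0,0)+\int_0^\infty da\int_0^\infty f(a,v)\,V(a)\,\nu(-a-dv)\Big),
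\]
which is the expression in \cite[Theorem~1.7]{WX}.

\end{document}
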